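\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\Z^d}
\newcommand{\Zde}{\Z^d_\eps}
\newcommand{\Rd}{\R^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\av}{av}

\title{Optimal moment conditions for the homogenization of the discrete fractional $p$-Laplacian with degenerate ergodic weights}
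\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider discrete fractional $p$-Laplace energies whose weights are positive, integrable and ergodic in both variables. For every $r\geq1$ below the fractional critical exponent, we determine the smallest negative moment of the weights which guarantees compactness and Mosco convergence in $L^r$. Its order $\fq_r$ is given by $1/\fq_r=\max\{p/r-1+ps/d,\;2(p/r-1)\}$. It is less than half of the order required by Flegel and Heida, and the borderline moment is sufficient. Mixing counterexamples built from a Cantor set show that no smaller order works.

In the linear case, spectral homogenization holds under a negative moment of order $d/(2s)$, and it can fail under any integrability condition of strictly smaller growth.
\end{abstract}

\section{Introduction}

Flegel and Heida \cite{FH} derived the fractional $p$-Laplacian from a random conductance model on $\Zde:=\eps\Zd$ with jumps of unbounded range. For $A\subset\Rd$ and $A^\eps:=A\cap\Zde$, the interaction energy of $u:\Zde\to\R^m$ in this model is
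\[
\sD_{\eps,A}(u):=\eps^{2d}\sum_{\substack{x,y\in A^\eps\\ x\neq y}}c_{\frac x\eps,\frac y\eps}\frac{V(u(x)-u(y))}{|x-y|^{d+ps}}\,.
\]
Given a bounded domain $Q$, the total energy is
\[
\sE_{\eps,A}(u):=\sD_{\eps,A}(u)+\eps^d\sum_{x\in Q^\eps}\big(G(u(x))-u(x)\cdot f_\eps(x)\big)\,.
\]
It is called global if $A=\Rd$ and local if $A=Q$. The homogenized functionals are
\[
\sD_A(u):=\E(c)\iint_{A\times A}\frac{V(u(x)-u(y))}{|x-y|^{d+ps}}\dd x\dd y\,,\qquad
\sE_A(u):=\sD_A(u)+\int_Q\big(G(u)-u\cdot f\big)\,.
\]
Here $d,m\geq1$, $p\in(1,\infty)$ and $s\in(0,1)$. We put $p^\star:=dp/(d-ps)$ if $ps<d$ and $p^\star:=\infty$ otherwise. The following two assumptions are in force throughout. Both are implied by those of \cite[Theorem 4]{FH}.

\begin{assumption}\label{a:c}
The group $\Zd\times\Zd$ acts ergodically on $(\Omega,\mathscr F,\P)$ by measure preserving maps $\tau_{x,y}$. The weights are $c_{x,y}=c\circ\tau_{x,y}$, where $c>0$ almost surely and $\E(c)<\infty$.
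\end{assumption}

\begin{assumption}\label{a:V}
The functions $V,G:\R^m\to[0,\infty)$ are continuous. There are $\alpha,\beta>0$ and a finite $k\in[1,p^\star]$ with $\alpha|\xi|^p\leq V(\xi)\leq\beta|\xi|^p$ and $G(\xi)\leq\beta(1+|\xi|^k)$.
\end{assumption}

As in \cite[Assumption 1]{FH}, the weights need not be symmetric. For even $V$, the edge $\{x,y\}$ carries the symmetric weight $c_{x,y}+c_{y,x}$. Symmetry of $c$ itself would force $c_{x,y}=c_{x+y,0}$ and would exclude independent weights.

The main theorem of \cite{FH} states that sequences of bounded energy are precompact in $L^r$, and that $\sE_{\eps,\Rd}$ Mosco-converges to $\sE_{\Rd}$ if $f_\eps$ converges weakly in the dual space. It requires $\E(c^{-\fq})<\infty$ for an exponent with
\begin{equation}\label{eq:old}
\fq>\frac d{ps}\qquad\text{and}\qquad\frac2\fq<\frac pr-1+\frac{ps}d\,.
\end{equation}
The second condition is written there as $r<p_\fq^\star=dp\fq/(2d+d\fq-sp\fq)$.

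The purpose of the present work is to find the exact condition. For $r\in[1,p^\star)$ we define $\fq_r\in(0,\infty)$ by
\begin{equation}\label{eq:qr}
\frac1{\fq_r}:=\max\left\{\frac pr-1+\frac{ps}d\,,\;2\Big(\frac pr-1\Big)\right\}.
\end{equation}
We prove that \emph{the above conclusion holds for all weights with $\E(c^{-\fq})<\infty$ if and only if $\fq\geq\fq_r$.} Every exponent allowed by \eqref{eq:old} is larger than $2\fq_r$.

\begin{rem}
In terms of a given $\fq\in(0,\infty)$, the admissible exponents are the finite $r\geq 1$ with $r\leq p_\fq^\sharp$, where
\[
p_\fq^\sharp=\frac{dp\fq}{d+d\fq-sp\fq}\quad\text{if }\fq\geq\frac d{2ps}\,,\qquad
p_\fq^\sharp=\frac{2p\fq}{2\fq+1}\quad\text{if }\fq\leq\frac d{2ps}\,.
\]
We read $p_\fq^\sharp=\infty$ if the denominator is not positive. For $r=p$, the condition $\fq>2d/(ps)$ of \cite{FH} becomes $\fq\geq d/(ps)$. For $p=2$, $r=1$ and $d\geq2$, that is for the linear problem with bounded right-hand sides, the optimal condition is $\E(c^{-1/2})<\infty$. It depends neither on $d$ nor on $s$.
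\end{rem}

The two terms in \eqref{eq:qr} correspond to two ways of leaving a small set on which $u$ is large. The first uses the shortest jumps that are sure to leave the set. The second uses jumps of macroscopic length. A site $x$ is poorly connected by such jumps only if both the row $c_{x,\cdot}$ and the column $c_{\cdot,x}$ are mostly small. Ergodicity in two variables forces these events to be asymptotically independent, and this doubles the available integrability. Lemma \ref{l:product} turns this observation into an almost sure estimate on all large scales, and it is the main new ingredient of the positive results. A counterexample has to obstruct both kinds of jumps, and all intermediate ones, at once. We achieve this with a discrete four-corner Cantor set, using the classical fact that one of its projections is an interval.

We now describe related work. For uniformly elliptic coefficients in the continuum, homogenization of operators of fractional order was proved by Kassmann, Piatnitski and Zhizhina \cite{KPZ}. Chen, Chen, Kumagai and Wang \cite{CCKW} obtained resolvent convergence for $p=2$ and degenerate coefficients in a one-parameter ergodic medium. They assume a lower bound by a sum or a product of stationary fields with integrable inverses. For independent conductances there are quenched invariance principles \cite{CKW} and convergence rates \cite{CCKW2}; see \cite{BD,CGW} for rates at the critical jump index. Under Assumption \ref{a:c}, we know of no earlier improvement of \eqref{eq:old}. In the diffusive case, which formally corresponds to $p=2$ and $s=1$, the first term of \eqref{eq:qr} appears in the Sobolev inequality of Andres, Deuschel and Slowik \cite{ADS}. It also gives the threshold $d/2$ for spectral homogenization found by Flegel, Heida and Slowik \cite{FHS}. The second term is specific to long jumps.

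Some of our tools are borrowed. The identification of the limit by separating short, intermediate and long jumps follows \cite{KPZ,FH}. The proof of our Sobolev inequality combines the level set estimate of Savin and Valdinoci (see \cite[Section 6]{DPV}) with a pointwise choice of the radius, as in Brezis' elementary proof of the fractional Sobolev inequality. Testing with a single badly connected site is the usual way to produce counterexamples for nearest-neighbor models.

The paper is organized as follows. Section \ref{s:main} contains the results and the application to the spectrum. In Section \ref{s:prel} we prove the ergodic lemmas, the weighted Sobolev inequality and compactness. The remaining theorems, including the counterexamples, are proved in Section \ref{s:proofs}. A boundary estimate is proved in the appendix.

\section{Main results}\label{s:main}

From now on, $Q\subset\Rd$ is a bounded Lipschitz domain. Let $\cH_\eps$ be the space of functions $\Zde\to\R^m$, and let $\cH_\eps(Q)$ consist of those that vanish outside $Q$. We identify a lattice function with its extension that is constant on the cells $x+[-\frac\eps2,\frac\eps2)^d$, $x\in\Zde$. Functions on $Q$ are extended by zero, and $\|\cdot\|_r$ is the norm of $L^r=L^r(\Rd)$. The conjugate exponent of $r$ is $r'$, and $f_\eps\rightharpoonup f$ in $L^\infty$ means weak-$*$ convergence. Sequences are indexed by arbitrary null sequences $\eps\to0$. The exceptional null sets below do not depend on these sequences.

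\subsection{Homogenization of the global energy}

\begin{thm}\label{t:global}
Let $r\in[1,p^\star)$ and $\E(c^{-\fq_r})<\infty$. Put
\[
A=\Rd\,,\qquad\cU_\eps=\cH_\eps(Q)\,,\qquad\cU=\{u\in W^{s,p}(\Rd):u=0\text{ a.e. outside }Q\}\,.
\]
Then, almost surely, the following holds whenever $f_\eps\in\cH_\eps(Q)$ and $f_\eps\rightharpoonup f$ in $L^{r'}$.
\begin{enumerate}
\item There is $C<\infty$ such that for all sufficiently small $\eps$
\begin{equation}\label{eq:poincare}
\|u\|_r^p\leq C\,\sD_{\eps,A}(u)\qquad\text{for all }u\in\cU_\eps\,.
\end{equation}
Every sequence $\ue\in\cU_\eps$ with $\sup_\eps\sE_{\eps,A}(\ue)<\infty$ has a subsequence that converges a.e. and strongly in $L^r$ to some $u\in\cU$. Along this subsequence,
\[
\liminf_{\eps\to0}\sE_{\eps,A}(\ue)\geq\sE_A(u)\,.
\]
\item For every $u\in\cU$ there are $\ue\in\cU_\eps$ with $\ue\to u$ in $L^r$ and $\sE_{\eps,A}(\ue)\to\sE_A(u)$.
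\end{enumerate}
\end{thm}

In particular, the minimal energies converge, and minimizers converge in $L^r$ along subsequences to minimizers of $\sE_A$. Inequality \eqref{eq:poincare} and compactness extend to arbitrary bounded sets $Q$, since these are contained in cubes.

Negative moments are needed only to exclude concentration. The interaction energy converges without them.

\begin{thm}\label{t:nomoment}
Under Assumptions \ref{a:c} and \ref{a:V} alone, the following holds almost surely.
\begin{enumerate}
\item If $\ue\in\cH_\eps$ and $\ue\rightharpoonup u$ in $L^p$, then $\liminf_{\eps\to0}\sD_{\eps,\Rd}(\ue)\geq\sD_{\Rd}(u)$.
\item For every $u\in W^{s,p}(\Rd)$ there are $\ue\in\cH_\eps$ with $\ue\to u$ in $L^p$ and $\sD_{\eps,\Rd}(\ue)\to\sD_{\Rd}(u)$.
\end{enumerate}
\end{thm}

\subsection{Homogenization of the local energy}

Following \cite{FH}, let $\partial Q^\eps$ be the set of $x\in\Zde$ for which $x+[-\eps,\eps]^d$ meets $\partial Q$.

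\begin{thm}\label{t:local}
Let $r\in[1,p^\star)$ and $\E(c^{-\fq_r})<\infty$. Then the conclusions of Theorem \ref{t:global} hold with $A=Q$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\cU_\eps=\{u\in\cH_\eps(Q):\sum_xu(x)=0\}$ and $\cU=\{u\in W^{s,p}(Q):\int_Qu=0\}$.
\item[(b)] $\cU_\eps=\{u\in\cH_\eps(Q):u=0\text{ on }\partial Q^\eps\}$ and $\cU=W_0^{s,p}(Q)$, provided that $ps>1$ and $\E(c^{-\fq})<\infty$ for some $\fq>1/(ps-1)$.
\end{enumerate}
\end{thm}

Case (a) does not need the uniform extension property assumed in \cite[Theorem 7]{FH}. The extra moment in (b) ensures that the boundary condition survives in the limit. It follows from \eqref{eq:old} if $(d-1)ps\geq d$. No such condition appears in \cite[Theorem 6]{FH}, where compactness is formulated for sequences of bounded global energy. Theorem \ref{t:trace} shows that it is necessary if only the local energy is bounded.

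\subsection{Optimality of the moment conditions}

\begin{thm}\label{t:sharp}
Let $r\in[1,p^\star)$ and let $\Phi:(0,1]\to[0,\infty)$ be measurable with $t^{\fq_r}\Phi(t)\to0$ as $t\to0$. If $r=dp/(d+ps)$, assume moreover that $t^{\fq_r}|\log t|^{1+\fq_r}\Phi(t)\to0$. Then there is a stationary mixing field with $0<c\leq1$ and $\E(\Phi(c))<\infty$ which has the following property. In each setting of Theorems \ref{t:global} and \ref{t:local}, there are almost surely $\eps_n\to0$ and $u_n\in\cU_{\eps_n}$ with
\[
\|u_n\|_r=1\qquad\text{and}\qquad\sD_{\eps_n,A}(u_n)\to0\,.
\]
Moreover, for $G=0$ there are $f_{\eps_n}\in\cH_{\eps_n}(Q)$ with $\|f_{\eps_n}\|_{r'}\to0$ and $\inf_{\cU_{\eps_n}}\sE_{\eps_n,A}\to-\infty$.
\end{thm}

The choice $\Phi(t)=t^{-\fq}$ with $\fq<\fq_r$ shows that $\fq_r$ is optimal for every $r\in[1,p^\star)$. For $r\neq dp/(d+ps)$, not even a slowly varying factor can be gained. At $r=dp/(d+ps)$, where the two terms in \eqref{eq:qr} coincide, we do not decide whether a logarithmic gain is possible. If $ps<d$ and $r\geq p^\star$, functions supported on one site show that compactness fails already for $c\equiv1$.

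\begin{thm}\label{t:trace}
Let $ps>1$, $Q=(1,2)^d$, and let $\cU_\eps$ be as in Theorem \ref{t:local}(b). There is a field satisfying Assumption \ref{a:c} and $\E(c^{-1/(ps-1)})<\infty$ for which, almost surely, there are $\eps_n\to0$ and $u_n\in\cU_{\eps_n}$ such that $\sup_n\sD_{\eps_n,Q}(u_n)<\infty$ and $u_n$ converges in every $L^r$, $r<\infty$, to a function outside $W_0^{s,p}(Q)$.
\end{thm}

\subsection{Application to spectral homogenization}

Let $p=2$, $m=1$ and $V(\xi)=\xi^2$. We denote by $\lambda_1^\eps\leq\lambda_2^\eps\leq\dots$ the eigenvalues of the quadratic form $\sD_{\eps,A}$ on $\cU_\eps\subset L^2$, and by $\psi_k^\eps$ corresponding orthonormal eigenfunctions. Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $\sD_A$ on $\cU$.

\begin{thm}\label{t:spectral}
Let $\E(c^{-d/(2s)})<\infty$ and consider any setting of Theorems \ref{t:global} and \ref{t:local}, with the stated proviso in case (b). Almost surely, $\lambda_k^\eps\to\lambda_k$ for every $k$. Every null sequence has a subsequence along which $\psi_1^\eps,\dots,\psi_k^\eps$ converge in $L^2$ to orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$.

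Conversely, if $\Phi(t)=o(t^{-d/(2s)})$ as $t\to0$, there is a bounded positive mixing field with $\E(\Phi(c))<\infty$ and $\liminf_{\eps\to0}\lambda_1^\eps=0<\lambda_1$ almost surely.
\end{thm}

\begin{proof}
For $r=p=2$ we have $\fq_r=d/(2s)$ and $r\neq dp/(d+ps)$. Hence the converse follows from Theorem \ref{t:sharp}.

For the first part take $G=0$ and $f_\eps=0$. Let $v_\eps\to v$ be a sequence as in Part 2 of Theorem \ref{t:global}, and let $\ue\in\cU_\eps$ converge to $u$ in $L^2$ with bounded energy. We apply the lower bound to $v_\eps+t\ue$ and let $t\to0$ from both sides. For the associated bilinear forms this yields
\begin{equation}\label{eq:bilinear}
\sD_{\eps,A}(\ue,v_\eps)\to\sD_A(u,v)\,.
\end{equation}
Take such recovery sequences for the first $k$ eigenfunctions of $\sD_A$. The min-max principle and \eqref{eq:bilinear} give $\limsup_\eps\lambda_k^\eps\leq\lambda_k$. By compactness, along a subsequence $\lambda_j^\eps\to\mu_j\leq\lambda_j$ and $\psi_j^\eps\to\psi_j$ in $L^2$ for $j\leq k$. By \eqref{eq:bilinear}, the $\psi_j$ are orthonormal eigenfunctions with eigenvalues $\mu_1\leq\dots\leq\mu_k$. Hence $\mu_j\geq\lambda_j$, and the claim follows.
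\end{proof}

\section{Preliminaries}\label{s:prel}

We write $|A|_\eps:=\eps^d\#A^\eps$ and $B_R:=\{z\in\Zd:|z|_\infty\leq R\}$. The arithmetic mean over a finite set $J$ is denoted by $\av_{z\in J}$. For a random variable $h$ we put $h^\eps_{x,y}:=h\circ\tau_{x/\eps,y/\eps}$. Finally,
\[
[u]_{\eps,A}^p:=\eps^{2d}\sum_{\substack{x,y\in A^\eps\\ x\neq y}}c^\eps_{x,y}\frac{|u(x)-u(y)|^p}{|x-y|^{d+ps}}\,,
\]
which is comparable to $\sD_{\eps,A}(u)$. Constants $C$ may depend on the data and on $\omega\in\Omega$, but never on $\eps$.

\subsection{Lipschitz domains and Sobolev--Slobodeckij spaces}\label{s:lip}

Fix $L\geq1$ with $Q\subset[-L,L]^d$. For $\xi\in\overline Q$ and $0<\rho\leq2L$, the set
\[
K_\rho(\xi):=Q\cap(\xi+[-\rho,\rho]^d)
\]
contains a ball of radius $\rho/C$ by the interior cone property. Hence there is $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:density}
\#\big(Q^\eps\cap(x+\eps B_R)\big)\geq3\kappa\,\#B_R\qquad\text{for }x\in Q^\eps,\ R\in\N,\ \eps R\leq2L\,.
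\end{equation}
Indeed, for large $R$ we count the lattice points in that ball, and for bounded $R$ the point $x$ suffices.

We use the following standard facts, see \cite{DPV,Gri,JW}. The space $W^{s,p}(Q)$ embeds into $L^k(Q)$ for finite $k\leq p^\star$. The space $C_c^\infty(\Rd)$ is dense in $W^{s,p}(\Rd)$, and its restrictions to $Q$ are dense in $W^{s,p}(Q)$. The closure of $C_c^\infty(Q)$ in $W^{s,p}(\Rd)$ consists of the functions that vanish a.e. outside $Q$. If $ps>1$, the trace of $u\in W^{s,p}(Q)$ at almost every $\xi\in\partial Q$ is the limit of the means of $u$ over $K_\rho(\xi)$ as $\rho\to0$. The kernel $W_0^{s,p}(Q)$ of the trace is the closure of $C_c^\infty(Q)$ in $W^{s,p}(Q)$.

\subsection{Dynamical systems}

We recall the classical ergodic theorems in the form in which we need them, see \cite[Chapter 6]{Kre} and \cite[Chapter 7]{JKO}.

\begin{thm}\label{t:ergodic}
Let $(\theta_z)_{z\in\Z^D}$ be a measure preserving action and let $0\leq h\in L^1(\Omega)$.
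\begin{enumerate}
\item[(i)] Let $U_1\subset U_2\subset\dots$ be axis-parallel boxes in $\Z^D$ centered at $0$, and $h^*:=\sup_n\av_{z\in U_n}h\circ\theta_z$. Then $\P(h^*>\lambda)\leq C_D\E(h)/\lambda$ and $\E((h^*)^2)\leq C_D\E(h^2)$, where $C_D$ depends only on $D$.
\item[(ii)] As $R\to\infty$, $\av_{|z|_\infty\leq R}h\circ\theta_z\to\E(h|\mathscr I)$ almost surely, where $\mathscr I$ is the invariant $\sigma$-algebra.
\item[(iii)] If the action is ergodic, then almost surely the piecewise constant extension of $\eps\Z^D\ni z\mapsto h\circ\theta_{z/\eps}$ converges weakly in $L^1_{\rm loc}(\R^D)$ to $\E(h)$.
\end{enumerate}
\end{thm}

Weakly convergent sequences in $L^1$ are equi-integrable. Thus (iii) and Egorov's theorem give the following version of the extended ergodic theorem of \cite{FHS}. Almost surely,
\begin{equation}\label{eq:ergodic}
\eps^{2d}\sum_{x,y\in\Zde}h^\eps_{x,y}\,\varphi_\eps(x,y)\to\E(h)\iint\varphi
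\end{equation}
for all uniformly bounded lattice functions $\varphi_\eps$ that are supported in a fixed bounded set and converge a.e. to $\varphi$.

Near the diagonal and at infinity we meet boxes of unbounded eccentricity. For weights that are only integrable, we control them at the price of a logarithm.

\begin{lem}\label{l:strip}
Let $0\leq h\in L^1(\Omega)$. Almost surely, for every $L\geq1$ there is $C$ such that for all $\eps\leq1$ and $\rho\geq\eps$
\[
\eps^{2d}\sum_{\substack{x,y\in\Zde\\ |x|_\infty\leq L,\ |y-x|_\infty\leq\rho}}\big(h^\eps_{x,y}+h^\eps_{y,x}\big)\leq C\rho^d(1+|\log\rho|)^2\,.
\]
\end{lem}

\begin{proof}
Consider the action $(x,z)\mapsto\tau_{x,x+z}$. For $k\in\Z$, let $h_k^*$ be the supremum of the means of $h$ over the boxes $B_{2^i}\times B_{2^j}$ with $i,j\geq0$ and $j-i=k$. For fixed $k$ these boxes are nested. By Theorem \ref{t:ergodic}(i),
\[
\P\big(\exists k:\ h_k^*>\lambda(1+k^2)\big)\leq\frac{C_{2d}\E(h)}\lambda\sum_{k\in\Z}\frac1{1+k^2}\,.
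\]
Hence $\sup_kh_k^*/(1+k^2)<\infty$ almost surely. Choose $i,j\geq0$ minimal with $\eps2^i\geq L$ and $\eps2^j\geq\rho$. Then $|j-i|\leq1+|\log_2(\rho/L)|$, and the bound for $h^\eps_{x,y}$ follows. For $h^\eps_{y,x}$ we use the action $(x,z)\mapsto\tau_{x+z,x}$.
\end{proof}

Now let $0\leq g\in L^2(\Omega)$. For $n\geq0$ we define the row and column maximal functions
\begin{equation}\label{eq:XY}
X_n:=\sup_{J\supset B_{2^n}}\Big(\av_{y\in J}g\circ\tau_{0,y}\Big)^2\,,\qquad
Y_n:=\sup_{J\supset B_{2^n}}\Big(\av_{x\in J}g\circ\tau_{x,0}\Big)^2\,,
\end{equation}
where $J$ runs through the cubes $z+B_R$ with $z\in\Zd$ and $R\in\N$. Such a cube lies in $B_{2R}$ if it contains $0$. Thus $X_0,Y_0\in L^1(\Omega)$ by Theorem \ref{t:ergodic}(i). H\"older's inequality only gives $X_nY_n\in L^{1/2}(\Omega)$. The next lemma shows that the product nevertheless has an integrable majorant on large scales.

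\begin{lem}\label{l:product}
There is $Z\in L^1(\Omega)$ such that, almost surely, for all sufficiently large $n$
\[
(X_nY_n)\circ\tau_{x,x}\leq Z\circ\tau_{x,x}\qquad\text{for all }x\in B_{2^n}\,.
\]
\end{lem}

\begin{proof}
The sequences $X_n,Y_n$ decrease to limits $X_\infty,Y_\infty$. For $z\in B_{2^n}$ we have $z+B_{2^{n+1}}\supset B_{2^n}$ and $B_{2^{n+1}}\supset z+B_{2^n}$. Therefore
\begin{equation}\label{eq:shift}
X_{n+1}\circ\tau_{0,z}\leq X_n\,,\qquad X_{n+1}\leq X_n\circ\tau_{0,z}\qquad\text{for }z\in B_{2^n}\,,
\end{equation}
and the same holds for $Y$ with $\tau_{z,0}$ in place of $\tau_{0,z}$. Put
\[
H:=X_0+Y_0\,,\quad H_n:=\av_{x,y\in B_{2^n}}H\circ\tau_{x,y}\,,\quad\lambda:=4^d(\E(H)+1)\,,\quad\Omega_n:=\{H_n\leq\lambda\}\,.
\]
The same inclusions give
\begin{equation}\label{eq:Hshift}
H_n\circ\tau_{x,y}\leq4^dH_{n+1}\,,\qquad H_n\leq4^dH_{n+1}\circ\tau_{x,y}\qquad\text{for }x,y\in B_{2^n}\,.
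\end{equation}
By ergodicity, $H_n\to\E(H)$ almost surely. Hence, for almost every $\omega$ and all large $n$,
\begin{equation}\label{eq:good}
\tau_{x,x}\omega\in\Omega_j\qquad\text{for all }j\geq n\text{ and }x\in B_{2^n}\,.
\end{equation}

\textbf{Step 1:} We claim that for $n\geq1$, pointwise on $\Omega$,
\begin{equation}\label{eq:rowmean}
\av_{y\in B_{2^{n-1}}}(Y_n\one_{\Omega_n})\circ\tau_{0,y}\leq4^d\lambda\,.
\end{equation}
The left-hand side vanishes unless $\tau_{0,y}\omega\in\Omega_n$ for some $y\in B_{2^{n-1}}$. In that case $H_{n-1}(\omega)\leq4^d\lambda$ by \eqref{eq:Hshift}. By \eqref{eq:shift} for $Y$, we have $Y_n\circ\tau_{0,y}\leq Y_{n-1}\circ\tau_{x,y}\leq H\circ\tau_{x,y}$ for every $x\in B_{2^{n-1}}$. Averaging over $x$ and $y$ bounds the left-hand side of \eqref{eq:rowmean} by $H_{n-1}$, and the claim follows.

\textbf{Step 2:} By \eqref{eq:shift}, $0\leq(X_n-X_{n+1})\circ\tau_{0,y}\leq X_{n-1}-X_{n+2}$ for $y\in B_{2^{n-1}}$. Stationarity and \eqref{eq:rowmean} now give
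\begin{align*}
\E\big((X_n-X_{n+1})Y_n\one_{\Omega_n}\big)
&=\E\Big(\av_{y\in B_{2^{n-1}}}\big((X_n-X_{n+1})Y_n\one_{\Omega_n}\big)\circ\tau_{0,y}\Big)\\
&\leq4^d\lambda\,\E(X_{n-1}-X_{n+2})\,.
\end{align*}
The sum of the right-hand side over $n\geq1$ is at most $3\cdot4^d\lambda\,\E(X_0)$. The same argument applies with rows and columns interchanged. It also gives $\E(X_nY_n\one_{\Omega_n})\leq4^d\lambda\,\E(X_0)$. Since $\one_{\Omega_n}\to1$ almost surely, Fatou's lemma shows that $X_\infty Y_\infty$ is integrable. Consequently
\[
Z:=X_\infty Y_\infty+\sum_{j\geq1}\one_{\Omega_j}\big((X_j-X_{j+1})Y_j+X_j(Y_j-Y_{j+1})\big)\in L^1(\Omega)\,.
\]
Finally, $X_jY_j-X_{j+1}Y_{j+1}\leq(X_j-X_{j+1})Y_j+X_j(Y_j-Y_{j+1})$. Summing over $j\geq n\geq1$, we get $X_nY_n\leq Z$ on $\bigcap_{j\geq n}\Omega_j$. The lemma follows from \eqref{eq:good}.
\end{proof}

\subsection{Weighted discrete Sobolev--Slobodeckij spaces}

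The constant in the following inequality is small when the support is small. This is what yields compactness at the borderline moment.

\begin{lem}\label{l:sobolev}
Let $r\in[1,p^\star)$ and $\E(c^{-\fq_r})<\infty$. There are $\nu>0$ and $0\leq W\in L^1(\Omega)$ such that the following holds almost surely for every bounded Lipschitz domain $Q$ and all sufficiently small $\eps$. If $w:Q^\eps\to[0,\infty)$ and $S:=\{w>0\}$ satisfies $|S|_\eps\leq\kappa$, with $\kappa$ from \eqref{eq:density}, then
\begin{equation}\label{eq:sobolev}
\|w\|_r^p\leq C\Big(\eps^d\sum_{x\in S}W^\eps_{x,x}\Big)^{1/\nu}[w]_{\eps,Q}^p\,.
\end{equation}
\end{lem}

\begin{proof}
Write $\fq=\fq_r$ and use \eqref{eq:XY} with $g=c^{-\fq/2}\in L^2(\Omega)$. For a random variable $h$ we abbreviate $h(x):=h^\eps_{x,x}$. Let $\eps\leq1$, and let $n\geq0$ be minimal with $\eps2^n\geq L$. Then $\eps2^n\leq2L$, $Q^\eps\subset\eps B_{2^n}$ and $\#S\leq\kappa\,\#B_{2^n}$. The energy density
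\[
e(x):=\eps^d\sum_{y\in Q^\eps\setminus\{x\}}\big(c^\eps_{x,y}+c^\eps_{y,x}\big)\frac{|w(x)-w(y)|^p}{|x-y|^{d+ps}}
\]
satisfies $\eps^d\sum_{x\in Q^\eps}e(x)=2[w]_{\eps,Q}^p$.

\textbf{Step 1:} Fix $x\in S$ and put $S_x:=\{w>w(x)/2\}\subset S$. We call an integer $R\in[1,2^n]$ admissible if $\#S_x\leq\kappa\,\#B_R$. In particular, $2^n$ is admissible. Let $R$ be admissible and $1\leq2^j\leq R$. The mean of $(c^\eps_{x,y})^{-\fq/2}$ over $y\in x+\eps B_R$ is at most $X_j(x)^{1/2}$. By Markov's inequality,
\[
c^\eps_{x,y}\geq\kappa^{2/\fq}X_j(x)^{-1/\fq}
\]
for all but at most $\kappa\,\#B_R$ of these $y$. By \eqref{eq:density}, at least $\kappa\,\#B_R$ points of $x+\eps B_R$ satisfy this bound and lie in $Q^\eps\setminus S_x$. For these points $w(x)-w(y)\geq w(x)/2$ and $|x-y|\leq\sqrt d\,\eps R$. Keeping only their contribution to $e(x)$, and arguing in the same way for $c^\eps_{y,x}$, we obtain
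\begin{equation}\label{eq:pointwise}
w(x)^p\leq C(\eps R)^{ps}\min\{X_j(x),Y_j(x)\}^{1/\fq}\,e(x)\,.
\end{equation}

\textbf{Step 2:} We find $W\in L^1(\Omega)$, $\nu>0$ and $\vartheta\geq0$ such that for all $x\in S$
\begin{equation}\label{eq:unified}
w(x)^{p+\vartheta}\leq C\|w\|_r^\vartheta\,W(x)^{1/\nu}e(x)\,,\qquad p+\vartheta=r\Big(1+\frac1\nu\Big)\,.
\end{equation}
Suppose first that $1/\fq=p/r-1+ps/d$. We take $j=0$ and the smallest admissible $R$. Since $x\in S_x$, minimality of $R$ and Markov's inequality give
\[
(\eps R)^d\leq C|S_x|_\eps\leq C\|w\|_r^r\,w(x)^{-r}\,.
\]
Hence \eqref{eq:pointwise} implies \eqref{eq:unified} with $W=X_0$, $\nu=\fq$ and $\vartheta=rps/d$.

Otherwise $1/\fq=2(p/r-1)$, and we take $j=n$ and $R=2^n$. For small $\eps$, Lemma \ref{l:product} gives $\min\{X_n(x),Y_n(x)\}\leq Z(x)^{1/2}$ for all $x\in Q^\eps$. Hence \eqref{eq:unified} holds with $W=Z$, $\nu=2\fq$ and $\vartheta=0$.

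\textbf{Step 3:} We raise \eqref{eq:unified} to the power $\nu/(\nu+1)$ and sum over $S$. H\"older's inequality yields
\[
\|w\|_r^r\leq C\|w\|_r^{\frac{\vartheta\nu}{\nu+1}}\Big(\eps^d\sum_{x\in S}W(x)\Big)^{\frac1{\nu+1}}\Big(\eps^d\sum_{x\in S}e(x)\Big)^{\frac\nu{\nu+1}}\,.
\]
Raising this to the power $1+1/\nu$ and dividing by $\|w\|_r^\vartheta$ gives \eqref{eq:sobolev} for $w\neq0$.
\end{proof}

\begin{thm}\label{t:compact}
Almost surely, the following holds for every bounded Lipschitz domain $Q$ and every sequence $\ue\in\cH_\eps$ with $\sup_\eps[\ue]_{\eps,Q}<\infty$. There are $b_\eps\in\R^m$ such that a subsequence of $v_\eps:=(\ue-b_\eps)\one_{Q^\eps}$ converges a.e. to a finite function. If $r\in[1,p^\star)$ and $\E(c^{-\fq_r})<\infty$, then this subsequence converges in $L^r$.
\end{thm}

\begin{proof}
\textbf{Step 1:} Let each component of $b_\eps$ be a median on $Q^\eps$ of the corresponding component of $\ue$. If $|v_\eps(x)|>M$, then $|\ue(x)-\ue(y)|>M/\sqrt m$ for at least half of the points $y\in Q^\eps$. Let $t>0$ be rational. We count the pairs with $c^\eps_{x,y}<t$ by \eqref{eq:ergodic}, and the remaining pairs by means of the energy. This gives
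\[
\limsup_{\eps\to0}\big|\{|v_\eps|>M\}\big|_\eps\leq C\,\P(c<t)+Ct^{-1}M^{-p}\,.
\]
Since $c>0$, we conclude that
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\limsup_{\eps\to0}\big|\{|v_\eps|>M\}\big|_\eps=0\,.
\end{equation}

\textbf{Step 2:} Let $T_M$ be the projection of $\R^m$ onto the closed ball of radius $M$. It is $1$-Lipschitz. Let $\mathcal K_\delta$ be the family of cubes $\delta(z+[0,1)^d)$, $z\in\Zd$, contained in $Q$, and let $Q_\delta$ be their union. Let $v_{\eps,\delta}$ be equal on each $K^\eps$, $K\in\mathcal K_\delta$, to the mean of $T_Mv_\eps$ over $K^\eps$, and zero elsewhere. By Jensen's inequality,
\[
\eps^d\sum_{x\in K^\eps}|T_Mv_\eps-v_{\eps,\delta}|^p\leq\frac1{|K|_\eps}\Big(\frac{C\delta^{d+ps}}t[\ue]_{\eps,K}^p+(2M)^p\eps^{2d}\sum_{x,y\in K^\eps}\one_{\{c^\eps_{x,y}<t\}}\Big)\,.
\]
Summing over $K$ and using \eqref{eq:ergodic}, we find
\[
\limsup_{\eps\to0}\|T_Mv_\eps-v_{\eps,\delta}\|_p^p\leq Ct^{-1}\delta^{ps}+CM^p\big(\P(c<t)+|Q\setminus Q_\delta|\big)\,.
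\]
The right-hand side becomes arbitrarily small if we choose first $t$ and then $\delta$. For fixed $\delta$, the sequence $v_{\eps,\delta}$ is precompact in $L^p$, because $\one_{K^\eps}\to\one_K$ and the finitely many coefficients are bounded. Hence $T_Mv_\eps$ is precompact in $L^p$. We choose a subsequence along which it converges for every $M\in\N$. By \eqref{eq:tight}, $v_\eps$ is then Cauchy in measure, and a further subsequence converges a.e. to a finite function $v$.

\textbf{Step 3:} Let $\E(c^{-\fq_r})<\infty$. The function $w_\eps:=(|v_\eps|-M)_+=|v_\eps-T_Mv_\eps|$ satisfies $[w_\eps]_{\eps,Q}\leq[\ue]_{\eps,Q}$. Let $S_\eps:=\{w_\eps>0\}$. We apply Theorem \ref{t:ergodic}(ii) to the diagonal action $x\mapsto\tau_{x,x}$, which need not be ergodic. For $\lambda\in\N$ we obtain
\[
\limsup_{\eps\to0}\eps^d\sum_{x\in S_\eps}W^\eps_{x,x}\leq\lambda\limsup_{\eps\to0}|S_\eps|_\eps+C\,\E\big(W\one_{\{W>\lambda\}}\big|\mathscr I\big)\,.
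\]
The last term tends to $0$ almost surely as $\lambda\to\infty$. Thus \eqref{eq:tight} and Lemma \ref{l:sobolev} give
\[
\lim_{M\to\infty}\limsup_{\eps\to0}\|v_\eps-T_Mv_\eps\|_r=0\,.
\]
Since $T_Mv_\eps\to T_Mv$ in $L^r$ by dominated convergence, $v_\eps$ is Cauchy in $L^r$.
\end{proof}

The last estimate of this section is used only for Theorem \ref{t:local}(b). Its proof is given in the appendix. We denote the surface measure on $\partial Q$ by $\sigma$.

\begin{lem}\label{l:boundary}
Let $ps>1$ and $\E(c^{-\fq})<\infty$ for some finite $\fq>1/(ps-1)$. Almost surely there are $\gamma,C_0,C>0$ such that every $u\in\cH_\eps(Q)$ with $u=0$ on $\partial Q^\eps$ satisfies
\[
\int_{\partial Q}\ \av_{x\in K_\rho(\xi)^\eps}|u(x)|\dd\sigma(\xi)\leq C\rho^\gamma[u]_{\eps,Q}\qquad\text{for }C_0\eps\leq\rho\leq1\,.
\]
\end{lem}

\section{Proof of Theorems \ref{t:global} to \ref{t:trace}}\label{s:proofs}

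\subsection{An auxiliary lemma}

\begin{lem}\label{l:limit}
Let $A=\Rd$ or $A=Q$. Almost surely the following holds.
\begin{enumerate}
\item[(i)] If $\ue\in\cH_\eps$ and $\ue\to u$ a.e. in $A$, then $\liminf_{\eps\to0}\sD_{\eps,A}(\ue)\geq\sD_A(u)$.
\item[(ii)] For every $\phi\in C_c^\infty(\Rd;\R^m)$ we have $\sD_{\eps,A}(\phi)\to\sD_A(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\varphi_\eps(x,y):=V(\ue(x)-\ue(y))|x-y|^{-d-ps}$ for distinct $x,y\in A^\eps$, and $\varphi_\eps:=0$ otherwise. We apply \eqref{eq:ergodic} to $\min\{\varphi_\eps,M\}\one_{\{|x|+|y|\leq M\}}$. The claim follows by monotone convergence as $M\to\infty$.

(ii) Let $\delta\in(0,1)$ be a power of $2$. By \eqref{eq:ergodic}, the contribution of the pairs with $\delta<|x-y|_\infty\leq1/\delta$ converges to the corresponding part of $\sD_A(\phi)$. We divide the other pairs into shells $\rho/2<|x-y|_\infty\leq\rho$ with $\rho\in2^\Z$. Only pairs with a point in the support of $\phi$ contribute. By Lemma \ref{l:strip}, their total contribution is at most
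\[
C\sum_{\rho\in2^\Z\setminus(\delta,1/\delta]}\min\{\rho^p,1\}\,\rho^{-ps}(1+|\log\rho|)^2\,.
\]
This does not depend on $\eps$ and tends to $0$ with $\delta$.
\end{proof}

\subsection{Proof of Theorems \ref{t:global} and \ref{t:local}}

\paragraph{Proof of Part 1.}
First let $\ue\in\cU_\eps$ with $\sup_\eps\sD_{\eps,A}(\ue)<\infty$. We show that a subsequence converges a.e. and in $L^r$ to an element of $\cU$.

If $A=\Rd$, we apply Theorem \ref{t:compact} on an open cube $Q'\supset\overline Q$. If $A=Q$, we apply it on $Q$. Along a subsequence, $v_\eps$ converges a.e. and in $L^r$. The constants $b_\eps$ are bounded in each setting. For the global energy this holds because $v_\eps=-b_\eps$ on $(Q'\setminus\overline Q)^\eps$. In case (a) we have $|Q|_\eps b_\eps=-\int v_\eps$. In case (b), Lemma \ref{l:boundary} with $\rho=1$ gives $|b_\eps|\leq C([\ue]_{\eps,Q}+\|v_\eps\|_1)$. Hence a further subsequence of $\ue$ converges a.e. and in $L^r$ to a function $u$, which vanishes a.e. outside $Q$.

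By Lemma \ref{l:limit}(i), $\sD_A(u)<\infty$. In particular $\int_Q|u(x)-u(y)|^p\dd x<\infty$ for a.e. $y\in Q$, so that $u\in L^p$ and $u\in W^{s,p}(A)$. This proves $u\in\cU$ for the global energy. In case (a) the mean value passes to the limit. In case (b), Lemma \ref{l:boundary} and Fatou's lemma give
\[
\int_{\partial Q}\frac1{|K_\rho(\xi)|}\int_{K_\rho(\xi)}|u|\dd x\dd\sigma(\xi)\leq C\rho^\gamma\qquad\text{for }0<\rho\leq1\,.
\]
Letting $\rho\to0$ and using Fatou's lemma again, we see that the trace of $u$ vanishes.

Next, suppose that \eqref{eq:poincare} fails. By homogeneity of $[\,\cdot\,]_{\eps,A}$, there are $\eps\to0$ and $\ue\in\cU_\eps$ with $\|\ue\|_r=1$ and $\sD_{\eps,A}(\ue)\to0$. By the above, a subsequence converges to some $u\in\cU$ with $\|u\|_r=1$ and $\sD_A(u)=0$. Then $u$ is constant on $A$. In each setting this forces $u=0$, a contradiction.

Finally, $G\geq0$, boundedness of $\|f_\eps\|_{r'}$ and \eqref{eq:poincare} imply
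\[
\sE_{\eps,A}(\ue)\geq\sD_{\eps,A}(\ue)-C\,\sD_{\eps,A}(\ue)^{1/p}\,.
\]
As $p>1$, an upper bound on $\sE_{\eps,A}(\ue)$ gives a bound on $\sD_{\eps,A}(\ue)$, and hence the required subsequence. The lower bound follows from Lemma \ref{l:limit}(i), from Fatou's lemma for the term with $G$, and from $\int\ue\cdot f_\eps\to\int u\cdot f$.

\paragraph{Proof of Part 2.}
For the global energy and in case (b), let $\phi\in C_c^\infty(Q;\R^m)$ and let $\phi_\eps$ be its restriction to $\Zde$. In case (a), let $\phi\in C_c^\infty(\Rd;\R^m)$ with $\int_Q\phi=0$, and put $\phi_\eps:=(\phi-\av_{Q^\eps}\phi)\one_{Q^\eps}$. Then $\phi_\eps\in\cU_\eps$ for small $\eps$, and $\phi_\eps\to\phi\one_Q$ boundedly a.e. and in $L^r$. Lemma \ref{l:limit}(ii) gives $\sE_{\eps,A}(\phi_\eps)\to\sE_A(\phi)$.

By Section \ref{s:lip}, these functions $\phi$ are dense in $\cU$, and $\cU$ embeds continuously into $L^r\cap L^k$. By Assumption \ref{a:V} and Vitali's convergence theorem, $\sE_A$ is continuous on $\cU$. A diagonal argument completes the proof.\qed

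\subsection{Proof of Theorem \ref{t:nomoment}}

For Part 1, we may pass to a subsequence along which $\sD_{\eps,\Rd}(\ue)$ converges to its lower limit, and we may assume that this limit is finite. We apply the first assertion of Theorem \ref{t:compact} on the cubes $(-j,j)^d$, $j\in\N$. On each cube the medians $b_\eps$ are bounded, because $\ue$ is bounded in $L^p$. Hence a diagonal subsequence of $\ue$ converges a.e. in $\Rd$. The limit coincides with the weak limit $u$, and Lemma \ref{l:limit}(i) applies. Part 2 follows from Lemma \ref{l:limit}(ii) by density, as above.\qed

\subsection{Proof of Theorem \ref{t:sharp}}

Write $\fq=\fq_r$ and $\gamma:=dp/r-d+ps$. Replacing $\Phi$ by $1+\Phi$, we may assume $\Phi\geq1$. In this proof, constants do not depend on $n$ or $k$.

\medskip
\textbf{Step 1: A periodic pattern.} For $k\geq1$ let $N:=4^k$ and
\[
\mathcal C:=\Big\{\sum_{j=0}^{k-1}4^ja_j:\ a_j\in\{0,1\}^d\Big\}\,,\qquad F:=\mathcal C+N\Zd\,,\qquad F':=-2\mathcal C+N\Zd\,.
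\]
Expansion in base $4$ shows that $\mathcal C+2\mathcal C=\{0,\dots,N-1\}^d$. Hence $F-F'=\Zd$. For $0\leq i\leq k$ we define the $N$-periodic sets
\[
P_i:=\big(F\times(F'+B_{4^i})\big)\cup\big((F+B_{4^i})\times F'\big)\subset\Zd\times\Zd\,.
\]
Both $F$ and $F'$ have density at most $2^{-kd}$. Deleting the digits $a_j$ with $j<i$ moves a point of $\mathcal C$ or of $-2\mathcal C$ by less than $4^i$ in the maximum norm. Modulo $N$, each of $F+B_{4^i}$ and $F'+B_{4^i}$ is therefore covered by $2^{(k-i)d}$ translates of $B_{2\cdot4^i}$, and has density at most $5^d2^{(i-k)d}$. Thus
\begin{equation}\label{eq:densP}
P_i\text{ has density at most }2\cdot5^d\,v_i\,,\qquad v_i:=2^{(i-2k)d}\,.
\end{equation}

Let $z=(z_1,z_2)\in\Zd\times\Zd$ be arbitrary. Since $F-F'=\Zd$, the set $(z_1+F)\cap(z_2+F')$ is not empty. It is $N$-periodic, so it meets every closed axis-parallel cube of side $N$. Each of its points $x$ satisfies
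\begin{equation}\label{eq:cross}
(x,y)-z\in P_i\quad\text{and}\quad(y,x)-z\in P_i\qquad\text{if }|y-x|_\infty\leq4^i\,.
\end{equation}
For $i=k$ this holds for all $y\in\Zd$, because $F+B_N=F'+B_N=\Zd$.

\medskip
\textbf{Step 2: The weights on the pattern.} We have $v_i^{1/\fq}4^{-ips}=N^{-\gamma}4^{-\ell(i)}$, where
\[
\ell(i):=\Big(k-\frac i2\Big)\frac d\fq+ips-k\gamma\,.
\]
The function $\ell$ is affine, and
\[
\ell(0)=kd\Big(\frac1\fq-\Big(\frac pr-1+\frac{ps}d\Big)\Big)\,,\qquad\ell(k)=\frac{kd}2\Big(\frac1\fq-2\Big(\frac pr-1\Big)\Big)\,.
\]
By \eqref{eq:qr}, both values are non-negative and one of them vanishes. Hence $\ell(i)=|ps-\frac d{2\fq}|\,|i-i_*|$ for some $i_*\in\{0,k\}$. Put $\mu:=\min\{|ps-\frac d{2\fq}|,\frac d{2\fq}\}$. Then $\mu=0$ if and only if $r=dp/(d+ps)$. Let $S_k:=1$ if $\mu>0$ and $S_k:=k$ if $\mu=0$. Given $n\in\N$, we define
\[
t_i:=\frac1{nS_k}\,v_i^{1/\fq}\,2^{\mu|i-i_*|}\,,\qquad0\leq i\leq k\,.
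\]
Then $t_i\leq2^{-kd/(2\fq)}$ and
\begin{equation}\label{eq:small}
\sum_{i=0}^kt_i4^{-ips}\leq\frac{N^{-\gamma}}{nS_k}\sum_{i=0}^k2^{-\mu|i-i_*|}\leq\frac Cn\,N^{-\gamma}\,.
\end{equation}
Moreover, $\sum_iv_it_i^{-\fq}=(nS_k)^\fq\sum_i2^{-\fq\mu|i-i_*|}\leq Cn^\fq S_k^{1+\fq}$, so that
\begin{equation}\label{eq:cost}
\sum_{i=0}^kv_i\Phi(t_i)\leq Cn^\fq S_k^{1+\fq}\sup\big\{t^\fq\Phi(t):0<t\leq2^{-kd/(2\fq)}\big\}\,.
\end{equation}
By the hypothesis on $\Phi$, the right-hand side tends to $0$ as $k\to\infty$. We fix $k=k_n\geq n$ for which it is at most $2^{-n}$. With this choice we put $N_n:=4^{k_n}$ and
\[
h_n(w):=\min\big(\{1\}\cup\{t_i:w\in P_i\}\big)\,,\qquad w\in\Z^{2d}\,.
\]

\textbf{Step 3: The random field.} Choose a multiple $M_n\geq nN_n$ of $N_n$ with $M_n^{-ps}\leq n^{-1}N_n^{-\gamma}$. Let $\zeta_n(z)$, $n\in\N$, $z\in\Z^{2d}$, be independent Bernoulli variables with mean $nM_n^{-2d}$. For $w\in\Z^{2d}$ we define
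\[
c_w:=\inf\big(\{1\}\cup\{h_n(w-z):\ \zeta_n(z)=1,\ |w-z|_\infty\leq3M_n\}\big)\,.
\]
This field is a translation equivariant function of the i.i.d. field $z\mapsto(\zeta_n(z))_n$. It is therefore stationary and mixing. By \eqref{eq:densP} and \eqref{eq:cost},
\[
\E\Big(\sum_n\sum_{|z|_\infty\leq3M_n}\zeta_n(z)\,\Phi(h_n(-z))\,\one_{\{h_n(-z)<1\}}\Big)\leq C\sum_nn2^{-n}<\infty\,.
\]
Since $\Phi\geq1$, almost surely only finitely many terms in the definition of $c_0$ are less than $1$. Hence the infimum is attained, $0<c\leq1$, and $\E(\Phi(c))<\infty$.

\medskip
\textbf{Step 4: The test functions.} Let $Q$ contain a closed axis-parallel cube $K$ of side $a>0$, and put $\eps_n:=a/N_n$. The probability that $\zeta_n$ vanishes on $\{|z|_\infty\leq M_n\}$ is at most $e^{-n}$. By the Borel--Cantelli lemma, almost surely for all large $n$ there is $z$ with $|z|_\infty\leq M_n$ and $\zeta_n(z)=1$. Then $c_w\leq h_n(w-z)$ for $|w|_\infty\leq2M_n$.

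By Step 1, there is $x\in\Zd\cap\eps_n^{-1}K$ satisfying \eqref{eq:cross}. For large $n$ we have $|x|_\infty\leq M_n$. We use \eqref{eq:cross} for $|y-x|_\infty\leq M_n$, and $c\leq1$ for the other $y$. With \eqref{eq:small} we obtain
\[
\sum_{y\neq x}\frac{c_{x,y}+c_{y,x}}{|x-y|^{d+ps}}\leq C\sum_{i=0}^{k_n}t_i4^{-ips}+CM_n^{-ps}\leq\frac Cn\,\eps_n^\gamma\,.
\]
Let $\mathbf e\in\R^m$ be a unit vector and consider the lattice function $u_n:=\eps_n^{-d/r}\mathbf e\,\one_{\{\eps_nx\}}$. Then $\|u_n\|_r=1$ and
\[
[u_n]^p_{\eps_n,\Rd}\leq\eps_n^{d-ps-dp/r}\cdot\frac Cn\,\eps_n^\gamma=\frac Cn\,.
\]
For large $n$, the function $u_n$ vanishes on $\partial Q^{\eps_n}$. In case (a) we replace it by $(u_n-\av_{Q^{\eps_n}}u_n)\one_{Q^{\eps_n}}$. This leaves the local energy unchanged and multiplies the value at $\eps_nx$ by a factor in $[\frac12,1]$. After normalization, the first assertion follows in all three settings.

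Finally, $f_{\eps_n}:=n^{-1/(2p)}\eps_n^{-d/r'}\mathbf e\,\one_{\{\eps_nx\}}$ satisfies $\|f_{\eps_n}\|_{r'}=n^{-1/(2p)}$. For $G=0$, and with $u_n$ taken before normalization,
\[
\sE_{\eps_n,A}\big(n^{1/p}u_n\big)\leq C-\tfrac12\,n^{1/(2p)}\to-\infty\,.
\]
This proves the second assertion.\qed

\subsection{Proof of Theorem \ref{t:trace}}

Since $ps<p$, we can choose integers $N_n\geq3n$ such that $\Lambda_n:=n^3\log N_n$ satisfies
\begin{equation}\label{eq:Nn}
\Lambda_n^{ps-1}(\log N_n)^{1-p}\to0\,.
\end{equation}
Let $\zeta_n(z)$, $n\in\N$, $z\in\Z$, be independent Bernoulli variables with mean $n/N_n$. We put $c_{x,y}:=\Gamma_{x_1+y_1}^{\,ps-1}$, where
\[
\Gamma_j:=\inf\big(\{1\}\cup\{\Lambda_n(1+|j-z|)/N_n:\ \zeta_n(z)=1\}\big)\,.
\]
This field is stationary, ergodic and bounded by $1$. It is positive and has the required moment, because
\[
\E(\Gamma_0^{-1})\leq1+\sum_n\frac n{N_n}\sum_{|z|\leq N_n}\frac{N_n}{\Lambda_n(1+|z|)}\leq1+C\sum_nn^{-2}<\infty\,.
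\]

By the Borel--Cantelli lemma, almost surely for all large $n$ there is $z_n\in[N_n,2N_n]$ with $\zeta_n(z_n)=1$. Let $\eps=\eps_n:=2/z_n$. For $x,y\in Q^\eps$ we write $a=x_1-1$ and $b=y_1-1$. Then $(x_1+y_1)/\eps-z_n=(a+b)/\eps$ and $\eps N_n\geq1$, so that
\[
c^\eps_{x,y}\leq\big(\Lambda_n(\eps+a+b)\big)^{ps-1}\,.
\]
Put $\bar a:=\max\{a,\eps\}$, $J:=\frac12|\log\eps|$ and $\chi_n(x):=\min\{1,J^{-1}\log(\bar a/\eps)\}$. Thus $\chi_n=0$ for $a\leq\eps$ and $\chi_n=1$ for $a\geq\sqrt\eps$. If $h:=b-a>0$, then $|\chi_n(x)-\chi_n(y)|\leq J^{-1}\log(1+h/\bar a)$. Summing first over the remaining $d-1$ coordinates of $x$ and $y$, we get
\[
[\chi_n]_{\eps,Q}^p\leq C\Lambda_n^{ps-1}J^{-p}\ \eps\sum_a\ \eps\sum_{h\in\eps\N}\frac{(\bar a+h)^{ps-1}\log^p(1+h/\bar a)}{h^{1+ps}}\,.
\]
The last fraction is at most $C\bar a^{ps-1-p}h^{p-1-ps}$ for $h\leq\bar a$, and at most $Ch^{-2}\log^p(1+h/\bar a)$ for $h>\bar a$. Hence the inner sum, including its factor $\eps$, is at most $C/\bar a$. Since $\eps\sum_a1/\bar a\leq CJ$, condition \eqref{eq:Nn} gives $[\chi_n]_{\eps,Q}\to0$.

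Now choose $\phi\in C_c^\infty((0,2)\times(1,2)^{d-1};\R^m)$ which does not vanish identically on $\{x_1=1\}$, and let $u_n:=\chi_n\phi\one_{Q^\eps}$. Then $u_n\in\cU_\eps$ for large $n$, and $u_n\to\phi\one_Q$ in every $L^r$ with $r<\infty$. By Lemma \ref{l:limit}(ii),
\[
[u_n]_{\eps,Q}\leq\|\phi\|_\infty[\chi_n]_{\eps,Q}+[\phi]_{\eps,Q}
\]
is bounded. The trace of $\phi$ is not zero, which proves the theorem.\qed

\appendix
\section{Proof of Lemma \ref{l:boundary}}

By Section \ref{s:lip}, there is $C_0\geq1$ such that $|K_\rho(\xi)|_\eps$ is comparable to $\rho^d$ for $\xi\in\partial Q$ and $C_0\eps\leq\rho\leq1$. Each such set $K_\rho(\xi)$ contains a point of $\partial Q^\eps$. To see this, join a point of $K_\rho(\xi)^\eps$ to a lattice point nearest to $\xi$ by a nearest-neighbor path in $\xi+[-\rho,\rho]^d$. The path ends in $\partial Q^\eps$. Its first point in $\partial Q^\eps$ belongs to $Q$, because the neighbors of a point of $Q^\eps\setminus\partial Q^\eps$ lie in $Q$.

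We define
\[
a_\rho(\xi):=\av_{x\in K_\rho(\xi)^\eps}|u(x)|\,,\qquad o_\rho(\xi):=\av_{x,y\in K_\rho(\xi)^\eps}|u(x)-u(y)|\,.
\]
For $\rho\geq2C_0\eps$, the triangle inequality gives $a_\rho\leq a_{\rho/2}+Co_\rho$. For $C_0\eps\leq\rho<2C_0\eps$, the set $K_\rho(\xi)^\eps$ has a bounded number of points and contains a zero of $u$, so that $a_\rho\leq Co_\rho$. Therefore
\begin{equation}\label{eq:chain}
a_\rho\leq C\sum_{j\geq0:\ 2^{-j}\rho\geq C_0\eps}o_{2^{-j}\rho}\,.
\end{equation}

Let $\Pi_\rho$ be the set of pairs $(x,y)\in Q^\eps\times Q^\eps$ such that $x+[-\rho,\rho]^d$ meets $\partial Q$ and $|x-y|_\infty\leq2\rho$. Since $\partial Q$ is Lipschitz, we have $\eps^{2d}\#\Pi_\rho\leq C\rho^{d+1}$ and $\sigma(\partial Q\cap(x+[-\rho,\rho]^d))\leq C\rho^{d-1}$. The assumption on $\fq$ implies $\frac1p+\frac1{p\fq}<s<1$. By H\"older's inequality with three factors, and by Lemma \ref{l:strip} with $h=c^{-\fq}$,
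\begin{align*}
\int_{\partial Q}o_\rho\dd\sigma
&\leq C\rho^{-d-1}\eps^{2d}\sum_{(x,y)\in\Pi_\rho}|u(x)-u(y)|\\
&\leq C\rho^{-d-1}\big(\rho^{d+ps}[u]_{\eps,Q}^p\big)^{\frac1p}\big(\rho^d(1+|\log\rho|)^2\big)^{\frac1{p\fq}}\big(\rho^{d+1}\big)^{1-\frac1p-\frac1{p\fq}}\\
&=C\rho^{(ps-1-1/\fq)/p}(1+|\log\rho|)^{\frac2{p\fq}}\,[u]_{\eps,Q}\,.
\end{align*}
This is at most $C\rho^\gamma[u]_{\eps,Q}$ with $\gamma:=(ps-1-1/\fq)/(2p)>0$. Integrating \eqref{eq:chain} over $\partial Q$ and summing the geometric series proves the lemma.\qed

\end{document}
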